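\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Pf}{\mathrm{Pf}}
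\newcommand{\PF}{\mathrm{PF}}
\newcommand{\EB}{\mathrm{EBCh}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\detz}{\det\nolimits_\zeta}

\title[The Elliptic Atiyah--Witten Formula in All Degrees]{The Elliptic Atiyah--Witten Formula\\ on All Double Loops and in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Han identified the four Pfaffians on the double loop space $L^2X$ of a spin manifold with elliptic holonomies, at the double loops which are gauged polystable. We remove the polystability hypothesis and extend their formula to all form degrees.

For every compact, simple, simply connected group and every level, the elliptic holonomy converges for all square-integrable connections on the torus, and this regularity is optimal. The elliptic Bismut--Chern character is a smooth, equivariantly closed form on the whole of $L^2X$, and its completion is modular. For $\Spin(2n)$ at level one it equals a super Pfaffian, whose norm computes a form-valued $\zeta$-determinant. We also prove the formula for Euclidean bundles of any rank, with no orientation or spin structure.
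\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

For a loop in an even-dimensional spin manifold $X$, the \textbf{Atiyah--Witten formula} \cite{At85} equates the regularized Pfaffian of the covariant derivative with the supertrace of the spinor holonomy. Bismut \cite{Bi} showed that traces of holonomies are the degree-zero terms of equivariantly closed forms on $LX$, the \textbf{Bismut--Chern characters}. Hanisch and Ludewig \cite{HL} extended the formula to oriented manifolds which are not spin.

Dai and Han \cite{DH} carried this picture to the double loop space $L^2X$. From a principal $G$-bundle with connection and a positive-energy representation of $LG$, they defined an \textbf{elliptic holonomy} and an \textbf{elliptic Bismut--Chern character}. Both are traces of parallel transports with unbounded generators. Their elliptic Atiyah--Witten formula \cite[Theorem 1.2]{DH} identifies the four level-one elliptic holonomies of $\Spin(2n)$ with the four Pfaffians on an elliptic curve.

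Three problems are left open in \cite{DH}.
\begin{enumerate}
\item Convergence, and with it the formula, is obtained only at \emph{gauged polystable} double loops. At these, a complex gauge transformation makes the pulled-back connection constant.
\item The formula concerns degree zero. In \cite[\S6.3]{DH} a form-valued super Pfaffian is proposed as the analytic side in higher degrees, and its norm is predicted to be given by a form-valued $\zeta$-determinant. Neither object is constructed there.
\item The definitions treat the two circles differently, which hides modularity. In \cite[\S6.3]{DH} the authors ask for a $3$-form twisting the equivariant differential compatibly with $SL_2(\Z)$ when $X$ is not string.
\end{enumerate}
We solve these three problems.

\subsection{Main Results}

Let $G$ be compact, simple and simply connected, and let $P\to X$ be a principal $G$-bundle with a connection of curvature $R$. Put $\Sigma=\R^2/\Z^2$ and $L^2X=C^\infty(\Sigma,X)$. For $\tau=\tau_1+i\tau_2\in\mathbb H$ put $q=e^{2\pi i\tau}$ and
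\[
V=\partial_y-\tau\partial_x .
\]
This vector field annihilates $z=x+\tau y$. A connection form $A$ on $\Sigma$ is determined by $a=\iota_VA$, and its Cauchy--Riemann operator is $D_a=V+a$. We include the modular anomaly in all traces. Thus our holonomies and characters are those of \cite{DH} multiplied by $q^{m_\Lambda}$.

\subsubsection{Convergence on the whole double loop space}

Let $\cH$ be a positive-energy representation of level $k$, with energy operator $L_0$, and let $J$ be the action of $L\g_\C$. Up to an explicit scalar factor, the elliptic holonomy is the trace of the time-one map of
\begin{equation}\label{transport}
\partial_y\psi=\bigl(2\pi i\tau L_0-J(a(\cdot,y))\bigr)\psi .
\end{equation}
It takes values in the level-$k$ transgression line bundle $(\cL^k,\nabla)$ of the lifting gerbe. We write $\hat R$ for the evaluation of $R$ on double loops, and set
\[
\Omega=\frac{k}{4\pi i}\int_\Sigma(\hat R,\hat R)\,dx\,dy\in\Omega^4(L^2X).
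\]

\begin{theorem}\label{thmA}
\leavevmode
\begin{enumerate}
\item For every square-integrable $a\colon\Sigma\to\g_\C$, the time-one maps of the energy truncations of \eqref{transport} converge in trace norm. The limit $U(a)$ is holomorphic in $(a,\tau)$, and
\begin{equation}\label{bound}
\|U(a)\|_1\le\exp\Bigl(\frac{k+h^\vee}{\pi\tau_2}\|a\|^2\Bigr)\Tr e^{-\pi\tau_2L_0}.
\end{equation}
For smooth $a$, equation \eqref{transport} is well posed and $U(a)$ is its time-one map.
\item The elliptic holonomy is not continuous in the connection for any $\mathrm L^p$ norm with $p<2$, or for any Sobolev norm $W^{-s,2}$ with $s>0$.
\item The elliptic Bismut--Chern character $\EB(\cH)$ is a smooth $T^2$-invariant form on all of $L^2X$ with values in $\cL^k$, and
\[
(\nabla-\iota_V+\iota_{\partial_x}\Omega)\,\EB(\cH)=0 .
\]
\end{enumerate}
\end{theorem}

\subsubsection{The elliptic Atiyah--Witten formula in all degrees}

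Let $G=\Spin(2n)$ with $n\ge3$, and let $E$ be the associated Euclidean bundle. We index the spin structures of $\Sigma$ by $\nu\in\{00,01,10,11\}$, the odd one being $11$.

\medskip
\noindent\textbf{The analytic side.} The Dirac operators $D_\gamma$ coupled to $\gamma^*E$ define a Pfaffian line bundle $\PF_\nu\to L^2X$, with its Quillen metric, Bismut--Freed connection and canonical section $\pf_\nu$. We define the \textbf{super Pfaffian} $\Pf_\nu(D-\hat R)$ as the covariant Taylor series of $r\mapsto\pf_\nu(D_\gamma-r)$, evaluated at $r=\hat R$ (Definition \ref{superpf}). No loop group enters this definition.

\medskip
\noindent\textbf{The topological side.} Let $S_\nu$ be the virtual level-one representation with character $\prod_l\theta_\nu(\zeta_l,\tau)/\eta(\tau)$.

\begin{theorem}\label{thmB}
\leavevmode
\begin{enumerate}
\item There is a connection-preserving isometry $\Phi_\nu\colon\PF_\nu\to\cL$ such that, at every smooth double loop and in every degree,
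\begin{equation}\label{AW}
\Phi_\nu\bigl(\Pf_\nu(D-\hat R)\bigr)=\EB(S_\nu).
\end{equation}
\item Wherever $D_\gamma$ is invertible, the form-valued $\zeta$-determinant of $\hat\Delta=(D-\hat R)^*(D-\hat R)$ exists, and
\begin{equation}\label{norm}
\detz\hat\Delta=\|\Pf_\nu(D-\hat R)\|^4=\|\EB(S_\nu)\|^4 .
\end{equation}
\end{enumerate}
\end{theorem}

Here $\|\omega\|^2$ is the form $\omega\wedge\bar\omega$, paired by the metric of the line bundle. The degree-zero part of \eqref{AW}, restricted to gauged polystable double loops, is \cite[Theorem 1.2]{DH}. Formula \eqref{norm} is the prediction of \cite[\S6.3]{DH}. It is written there with exponent $2$, but degree zero already requires exponent $4$.

Theorem \ref{thmE} removes the remaining hypotheses on $E$. It treats Euclidean bundles of any rank, which need not be spin or orientable.

\subsubsection{Modularity}

For $M=(m_{il})\in SL_2(\Z)$ put
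\[
j=m_{21}\tau+m_{22},\qquad f_M(x,y)=(m_{22}x+m_{12}y,\ m_{21}x+m_{11}y),\qquad F_M(\gamma)=\gamma\circ f_M .
\]
Let $\cH_\lambda$ be the irreducible representations of level $k$, and let $\rho(M)$ be the Kac--Peterson matrix of \eqref{KP}. Let $\varphi(\tau)$ be either $1/(2i\tau_2)$ or $-\frac{\pi i}6E_2(\tau)$, where $E_2=1-24q-\cdots$ is the Eisenstein series. Define
\[
\EB^\varphi_\lambda[\tau]=e^{\varphi(\tau)\Omega}\,\EB(\cH_\lambda),\qquad
\xi_\tau=\iota_{\partial_x}\Omega+\varphi(\tau)\iota_V\Omega,\qquad
Q_\tau=\nabla-\iota_V+\xi_\tau .
\]

\begin{theorem}\label{thmC}
The form $\iota_V\xi_\tau$ is the curvature of $\cL^k$, the operator $Q_\tau$ squares to zero on $T^2$-invariant forms, and $Q_\tau\EB_\lambda^\varphi[\tau]=0$. The map $F_M$ lifts to $(\cL^k,\nabla)$, and
\begin{align}
F_M^*\,Q_{M\tau}&=(\nabla-j^{-1}\iota_V+j\,\xi_\tau)\,F_M^*,\label{modQ}\\
F_M^*\,\EB^\varphi_\lambda[M\tau]&=j^{\deg/2}\sum_\mu\rho_{\lambda\mu}(M)\,\EB^\varphi_\mu[\tau].\label{modE}
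\end{align}
For $\varphi=-\frac{\pi i}6E_2$, both $Q_\tau$ and $\EB_\lambda^\varphi[\tau]$ are holomorphic in $\tau$.
\end{theorem}

No string structure is assumed.

\subsubsection{Methods and earlier work}

The proofs have two steps. First, the currents are controlled by $L_0^{1/2}$, so \eqref{transport} is parabolic and its trace is an entire function of $a$. Second, this function satisfies a Ward identity, and an entire solution of that identity is determined by its values on constant Cartan connections. The Yang--Mills flow and the classification of holomorphic bundles are not used.

Energy bounds from the Sugawara formula go back to \cite{GW}. General trace-class theorems for non-autonomous equations are due to Laasri \cite{La} and Zagrebnov \cite{Za}. To reach square-integrable coefficients we use instead an estimate on exterior powers, an idea taken from the theory of attractors \cite{CFT}. The Ward identity and the restriction to constant connections are standard in Chern--Simons and Wess--Zumino--Witten theory \cite{ADW,Be}. Torus correlation functions of currents at distinct points are computed in \cite{DG,HLZ}.

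The isometry of line bundles in Theorem \ref{thmB} is known \cite{Bu,DH,DLZ}; the new assertion is the equality of forms. Pfaffians of $D-\hat R$ over constant double loops appear in \cite{BE}, and Pfaffian lines are related to the gluing of Fock spaces in \cite{LR}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s2} collects the representation theory. Section \ref{s3} constructs the elliptic holonomy on the space of connections. Section \ref{s4} passes to forms on $L^2X$ and completes the proofs of Theorems \ref{thmA} and \ref{thmC}. Section \ref{s5} proves Theorem \ref{thmB} and its extension to all Euclidean bundles.

\section{Loop Groups and Positive Energy Representations}\label{s2}

Subsection \ref{s21} states the standard facts that we use, and Subsection \ref{s22} proves the energy estimate. Factors of $2\pi i$ are often implicit in \cite{DH}, so we fix all constants and signs here.

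\subsubsection*{\textbf{Conventions and Notations}}
The invariant bilinear form $(\,,)$ on $\g_\C$ gives long roots square length $2$. It is negative definite on $\g$, and equals $\frac12\operatorname{tr}(YY')$ on $\mathfrak{so}(2n)$. The antilinear map $Y\mapsto Y^*$ is $-1$ on $\g$, and $|Y|^2=(Y,Y^*)$. We fix a maximal torus $T$ and put $\h=\mathfrak t_\C$. We write $\oint$ for $\int_0^1dx$ and $\int$ for $\int_0^1\!\int_0^1dx\,dy$. The $\mathrm L^2$ norm of a function is $\|\cdot\|$, and the trace norm is $\|\cdot\|_1$. Finally,
\[
\kappa=\frac k{2\pi i},\qquad K=k+h^\vee .
\]

\subsection{Representations and characters}\label{s21}

A positive-energy representation $\cH$ will be a finite sum of irreducible unitary ones of level $k\ge1$. Traces are extended additively to virtual representations. On finite-energy vectors one has \cite{Ka,PS}
\[
[Y_m,Y'_n]=[Y,Y']_{m+n}+km\,\delta_{m+n,0}(Y,Y'),\qquad (Y_n)^*=(Y^*)_{-n},\qquad [L_0,Y_n]=-nY_n .
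\]
For an orthonormal basis $Y^l$ of $i\g$, the Sugawara formula reads
\begin{equation}\label{sug}
KL_0=\sum_l\Bigl(\tfrac12Y^l_0Y^l_0+\sum_{n>0}Y^l_{-n}Y^l_n\Bigr).
\end{equation}
Moreover $\Tr e^{-tL_0}<\infty$ for all $t>0$.

For $b=\sum b_ne^{-2\pi inx}$ put $J(b)=\sum(b_n)_n$, and put $\dd=2\pi iL_0$. Then
\[
[\dd,J(b)]=J(\partial_xb),\qquad [J(b),J(b')]=J([b,b'])+\kappa\oint(b,\partial_xb').
\]
The central extension of $LG$ acts unitarily on $\cH$ and smoothly on $\cH^\infty=\bigcap_m\operatorname{dom}L_0^m$ \cite{GW,TL}. If $\hat g$ lies over $g\in LG$ and $\mu_x=g^{-1}\partial_xg$, then \cite[Chapter 4]{PS}
\begin{equation}\label{Ad}
\hat g^{-1}J(b)\hat g=J(g^{-1}bg)+\kappa\oint(g^{-1}bg,\mu_x),\qquad
\hat g^{-1}\dd\,\hat g=\dd+J(\mu_x)+\frac\kappa2\oint(\mu_x,\mu_x).
\end{equation}

Let $c=k\dim\g/K$. The normalized character is $\chi_\cH(\zeta,\tau)=\Tr\bigl(q^{L_0-c/24}e^{2\pi iJ(\zeta)}\bigr)$ for $\zeta\in\h$. By the Kac--Peterson theorem \cite[Theorem 13.8]{Ka}, there are constant matrices $\rho(M)$ such that
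\begin{equation}\label{KP}
\chi_\lambda(\zeta/j,M\tau)=e^{\pi ikm_{21}(\zeta,\zeta)/j}\sum_\mu\rho_{\lambda\mu}(M)\chi_\mu(\zeta,\tau).
\end{equation}
For $\Spin(2n)$, let $\pm\zeta_1,\dots,\pm\zeta_n$ be the eigenvalues of $\zeta$ on $\C^{2n}$. The trace and supertrace on the Neveu--Schwarz Fock space define $S_{00}$ and $S_{01}$. Those on the Ramond Fock space define $S_{10}$ and $S_{11}$. With the theta functions of \cite[\S2.3]{DH},
\begin{equation}\label{theta}
\chi_{S_\nu}(\zeta,\tau)=\prod_{l=1}^n\frac{\theta_\nu(\zeta_l,\tau)}{\eta(\tau)} .
\end{equation}

\subsection{Energy estimate}\label{s22}

\begin{lemma}\label{energy}
For square-integrable $b\colon\R/\Z\to\g_\C$ and finite-energy vectors $v,w$,
\[
|\langle J(b)v,w\rangle|\le\sqrt K\,\|b\|\bigl(\|L_0^{1/2}v\|\,\|w\|+\|v\|\,\|L_0^{1/2}w\|\bigr).
\]
\end{lemma}

\begin{proof}
Put $J^+(b)=\frac12(b_0)_0+\sum_{n>0}(b_n)_n$. Then $J(b)=J^+(b)+J^+(b^*)^*$ as sesquilinear forms. The Cauchy--Schwarz inequality and \eqref{sug} give
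\[
\|J^+(b)v\|^2\le\Bigl(\tfrac12|b_0|^2+\sum_{n>0}|b_n|^2\Bigr)\sum_l\Bigl(\tfrac12\|Y_0^lv\|^2+\sum_{n>0}\|Y^l_nv\|^2\Bigr)\le K\|b\|^2\|L_0^{1/2}v\|^2 .
\]
Apply this to $(b,v)$ and to $(b^*,w)$.
\end{proof}

\section{Elliptic Holonomy on the Space of Connections}\label{s3}

In this section we work on $\cA=\Omega^1(\Sigma,\g)$. The map $A\mapsto a=A_y-\tau A_x$ identifies it with the complex vector space $C^\infty(\Sigma,\g_\C)$. Subsection \ref{s31} solves the transport equation, Subsection \ref{s32} proves gauge covariance, and Subsection \ref{s33} derives the Ward identity and its consequences.

\subsection{Convergence}\label{s31}

Let $\Pi_\Lambda$ be the spectral projection of $L_0$ for $[0,\Lambda]$, and write $a(y)=a(\cdot,y)$. For square-integrable $a$, the operator
\[
B_\Lambda(y)=\Pi_\Lambda\bigl(\tau\dd-J(a(y))\bigr)\Pi_\Lambda
\]
on the finite-dimensional space $\Pi_\Lambda\cH$ is integrable in $y$. Let $U_\Lambda(a)$ be the time-one map of $\partial_y\psi=B_\Lambda\psi$, extended by zero to $\cH$. It is holomorphic in $(a,\tau)$. Its homogeneous part of degree $m$ in $a$ is
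\begin{multline}\label{dyson}
U^{(m)}_\Lambda(a)=(-1)^m\int_{0\le y_1\le\dots\le y_m\le1}e^{(1-y_m)\tau\dd}\,\Pi_\Lambda J(a(y_m))\Pi_\Lambda\,e^{(y_m-y_{m-1})\tau\dd}\cdots\\
\cdots\Pi_\Lambda J(a(y_1))\Pi_\Lambda\,e^{y_1\tau\dd}\,dy_1\cdots dy_m .
\end{multline}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
\emph{Step 1: a bound independent of $\Lambda$.} Lemma \ref{energy} and the arithmetic-geometric mean inequality give
\begin{equation}\label{coercive}
\tfrac12(B_\Lambda+B_\Lambda^*)\le-\pi\tau_2L_0+C_0\|a(y)\|^2,\qquad C_0=\frac K{\pi\tau_2}.
\end{equation}
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $L_0$, and let $s_1\ge s_2\ge\cdots$ be the singular values of $U_\Lambda(a)$. The operator $\bigwedge^mU_\Lambda(a)$ is the time-one map generated by $B_\Lambda$ acting as a derivation on $\bigwedge^m\Pi_\Lambda\cH$. By \eqref{coercive}, the Hermitian part of this generator is at most $mC_0\|a(y)\|^2-\pi\tau_2(\lambda_1+\dots+\lambda_m)$. Gronwall's inequality gives
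\[
s_1\cdots s_m=\Bigl\|\bigwedge\nolimits^mU_\Lambda(a)\Bigr\|\le\prod_{l\le m}e^{C_0\|a\|^2-\pi\tau_2\lambda_l}\qquad\text{for all }m.
\]
For non-increasing non-negative sequences, domination of all partial products implies domination of all partial sums \cite[Chapter 1]{Si}. Hence $U_\Lambda(a)$ satisfies \eqref{bound}. Cauchy's estimate for $t\mapsto U_\Lambda(ta)$ on the circle $|t|^2=m/(2C_0\|a\|^2)$ now gives, for $m\ge1$,
\begin{equation}\label{cauchy}
\|U^{(m)}_\Lambda(a)\|_1\le\Bigl(\frac{2eC_0\|a\|^2}m\Bigr)^{m/2}\Tr e^{-\pi\tau_2L_0}.
\end{equation}

\emph{Step 2: removal of the truncation.} Fix $m$, and let $a$ be a trigonometric polynomial of degree $d$. Each $J(a(y))$ changes the energy by at most $d$. So the restriction of \eqref{dyson} to the $\lambda$-eigenspace of $L_0$ is independent of $\Lambda$ once $\Lambda\ge\lambda+md$. By Lemma \ref{energy}, its norm is at most $C(1+\lambda)^{m/2}|q|^\lambda$, with $C$ independent of $\lambda$ and $\Lambda$. Since $\sum_l(1+\lambda_l)^{m/2}|q|^{\lambda_l}<\infty$, dominated convergence shows that $U_\Lambda^{(m)}(a)$ converges in trace norm.

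By \eqref{cauchy} and polarization, the polynomials $U^{(m)}_\Lambda$ are equicontinuous on bounded sets. They therefore converge for every square-integrable $a$. The bounds \eqref{cauchy} are summable in $m$, so $U_\Lambda(a)$ converges in trace norm to an operator $U(a)$ satisfying \eqref{bound}. A locally uniformly bounded pointwise limit of holomorphic maps is holomorphic.

\emph{Step 3: the transport equation.} Let $a$ be smooth on $\R/\Z\times[0,1]$, and let $\cV=\operatorname{dom}L_0^{1/2}$. The forms $B(y)=\tau\dd-J(a(y))$ are uniformly bounded on $\cV$ by Lemma \ref{energy}. As in \eqref{coercive}, they satisfy $\re\langle B(y)v,v\rangle\le-\varepsilon\|v\|_\cV^2+C\|v\|^2$ with $\varepsilon>0$. Under these hypotheses Lions' theorem \cite[Chapter XVIII, \S3]{DL} states that
\begin{equation}\label{lions}
\begin{gathered}
\mathrm L^2([0,1];\cV)\cap W^{1,2}([0,1];\cV')\longrightarrow \mathrm L^2([0,1];\cV')\times\cH,\\
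\psi\longmapsto(\partial_y\psi-B\psi,\ \psi(0))
\end{gathered}
\end{equation}
is an isomorphism. Its domain embeds in $C([0,1];\cH)$, and the Galerkin approximations of a solution converge weakly to it at $y=1$. These approximations are $U_\Lambda(a)\psi(0)$. Hence $\psi(1)=U(a)\psi(0)$.
\end{proof}

\subsection{Gauge covariance}\label{s32}

In our conventions, the operator of \cite[\S5.2]{DH} is
\[
\cD_A=\partial_y-\tau\dd+J(a)+\frac\kappa2\oint(A_x,a).
\]
The last term is the central part of the lifted connection. The time-one map is
\[
\Hol(A)=\sigma(A)U(a),\qquad \sigma(A)=\exp\Bigl(-\frac\kappa2\int(A_x,a)\Bigr).
\]

\begin{definition}
The \textbf{elliptic holonomy} on $\cA$ is $s_\cH=Z_\cH\,\sigma$, where
\[
Z_\cH(a)=q^{-c/24}\Tr U(a).
\]
\end{definition}

The function $Z_\cH$ is entire. On constants it is the character:
\begin{equation}\label{const}
Z_\cH(-2\pi i\zeta)=\chi_\cH(\zeta,\tau),\qquad\zeta\in\h .
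\end{equation}
For $\g$-valued $1$-forms we write $(\alpha\wedge\beta)=(\alpha_x,\beta_y)-(\alpha_y,\beta_x)$.

\begin{lemma}\label{gauge}
Let $A$ be a smooth connection form on $\R/\Z\times[0,1]$, and let $g$ be a smooth map from this cylinder to $G$. Put $\mu=g^{-1}dg$ and $A^g=g^{-1}Ag+\mu$. Choose a smooth lift $\hat g(y)$ of $g(\cdot,y)$, with phase adjusted so that $\hat g^{-1}\partial_y\hat g=J(\mu_y)$. Then
\[
\Hol(A^g)=e^{-I(g,A)}\,\hat g(1)^{-1}\Hol(A)\,\hat g(0),\qquad
I(g,A)=\frac\kappa2\int\bigl[(g^{-1}Ag\wedge\mu)+(\mu_x,\mu_y)\bigr]\in i\R .
\]
\end{lemma}

\begin{proof}
Write
\[
\cD_A=\Bigl[\partial_y+J(A_y)+\frac\kappa2\oint(A_x,A_y)\Bigr]-\tau\Bigl[\dd+J(A_x)+\frac\kappa2\oint(A_x,A_x)\Bigr],
\]
and put $A'=g^{-1}Ag$. By \eqref{Ad}, conjugation by $\hat g$ takes the second bracket to the same expression for $A^g$. It takes the first bracket to
\[
\partial_y+J(A^g_y)+\kappa\oint(A'_y,\mu_x)+\frac\kappa2\oint(A'_x,A'_y).
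\]
So on smooth paths in $\cH^\infty$ we have
\[
\cD_{A^g}=\hat g^{-1}\cD_A\,\hat g+u,\qquad u(y)=\frac\kappa2\oint\bigl[(A'\wedge\mu)+(\mu_x,\mu_y)\bigr].
\]
By \eqref{Ad} and Lemma \ref{energy}, the operators $\hat g(y)^{\pm1}$ are uniformly bounded on $\cV$. Let $\cD_A\psi=0$ in the sense of \eqref{lions}. Differentiating $\langle\psi(y),\hat g(y)v\rangle$ for $v\in\cH^\infty$ shows that $e^{-\int_0^yu}\hat g^{-1}\psi$ is a solution for $A^g$ in the same sense. The lemma follows from uniqueness.
\end{proof}

If $g\in\Sigma G=C^\infty(\Sigma,G)$, then $\hat g(1)=w(g)\hat g(0)$ on $\cH$ for a phase $w(g)$. Hence
\[
s_\cH(A^g)=C(g,A)\,s_\cH(A),\qquad C(g,A)=w(g)^{-1}e^{-I(g,A)}.
\]
The factor $C$ is the transition function of the transgression of the lifting gerbe. It makes $\cL^k=\cA\times\C$ an equivariant Hermitian line bundle, which is the Chern--Simons line bundle \cite[\S5.4]{DH}. With $\delta$ the exterior derivative on $\cA$, its connection is
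\[
\nabla=\delta+\Theta,\qquad\Theta=-\frac\kappa2\int(A\wedge\delta A)=-\frac\kappa2\int\bigl[(A_x,\delta a)-(a,\delta A_x)\bigr].
\]
This connection is invariant, because for fixed $g$ one has
\begin{equation}\label{invariance}
\Theta(A^g)=\Theta(A)+\delta I(g,A).
\end{equation}
Direct computation, with $A_x=-(a+a^*)/(2i\tau_2)$, gives
\begin{equation}\label{frame}
\nabla\sigma=-\kappa\Bigl(\int(A_x,\delta a)\Bigr)\sigma,\qquad
\log|\sigma|^2=-\frac k{4\pi\tau_2}\Bigl(\|a\|^2+\re\int(a,a)\Bigr).
\end{equation}
Thus $\sigma$ is a holomorphic frame, and $s_\cH$ is an equivariant holomorphic section.

\subsection{The Ward identity}\label{s33}

Let $\epsilon\in C^\infty(\Sigma,\g)$. The phase $w(e^{t\epsilon})$ is the holonomy of a circle bundle over $LG$ around the boundary of the disc $(s,y)\mapsto e^{st\epsilon(\cdot,y)}$. The curvature integral over this disc is $O(t^2)$. Therefore
\begin{equation}\label{infC}
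\frac d{dt}\Big|_{0}C(e^{t\epsilon},A)=-\frac\kappa2\int(A\wedge d\epsilon).
\end{equation}
The variations of $a$ and $A_x$ are $D_a\epsilon=V\epsilon+[a,\epsilon]$ and $\partial_x\epsilon+[A_x,\epsilon]$. Since $(A\wedge d\epsilon)=(A_x,V\epsilon)-(a,\partial_x\epsilon)$, we get
\begin{equation}\label{infsigma}
\frac d{dt}\Big|_{0}\log\sigma(A^{e^{t\epsilon}})=-\frac\kappa2\int(A\wedge d\epsilon)-\kappa\int(a,\partial_x\epsilon).
\end{equation}
The group $\Sigma G$ is connected, because $G$ is $2$-connected. Comparing \eqref{infC} with \eqref{infsigma}, and extending complex linearly in $\epsilon$, proves the following.

\begin{proposition}\label{wardprop}
Let $Z$ be holomorphic on $\cA$. The section $Z\sigma$ is equivariant if and only if
\begin{equation}\label{ward}
dZ_a(D_a\epsilon)=\kappa\Bigl(\int(a,\partial_x\epsilon)\Bigr)Z(a)\qquad\text{for all }a,\epsilon\in C^\infty(\Sigma,\g_\C).
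\end{equation}
In particular, $Z_\cH$ satisfies \eqref{ward}.
\end{proposition}

\begin{lemma}\label{rigid}
A holomorphic solution $Z$ of \eqref{ward} which vanishes on $\h$ vanishes identically.
\end{lemma}

\begin{proof}
Choose $h\in\h$ with $\alpha(h)\notin2\pi i(\Z+\tau\Z)$ for every root $\alpha$. If $Y$ has weight $\alpha$, then $D_h$ multiplies $Ye^{2\pi i(nx+ly)}$ by $2\pi i(l-\tau n)+\alpha(h)$. This number vanishes only when $\alpha=0$ and $n=l=0$. So $\h+\operatorname{im}D_h$ contains all trigonometric polynomials, and is dense.

Suppose that $Z\ne0$, and let $m\ge1$ be least with $d^mZ_h\ne0$. Differentiate \eqref{ward} $m-1$ times at $a=h$. All terms but one contain a derivative of order less than $m$, so $d^mZ_h(D_h\epsilon,\cdot,\dots,\cdot)=0$. The symmetric form $d^mZ_h$ also vanishes when all its arguments lie in $\h$. It is therefore zero, which is a contradiction.
\end{proof}

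\begin{corollary}\label{unique}
The section $s_\cH$ is the only equivariant holomorphic section of $\cL^k$ satisfying \eqref{const}. It is invariant under translations of $\Sigma$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{rigid}. Translations preserve $\sigma$ and \eqref{ward}, and they fix $\h$ pointwise.
\end{proof}

It follows that the two elliptic holonomies of \cite{DH}, defined by $(1+1)$-transgression and by $2$-transgression, agree at every double loop, for all $G$ and $k$.

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Let $A$ be a constant connection with $a=h\in\h$ and $Z_\cH(h)\ne0$. Let $r=r(x)$ be smooth and $\mathfrak t$-valued, with mean zero. Choose an $\h$-valued $\epsilon(x)$ with $\partial_x\epsilon=-r/\tau$. Then $D_{h+tr}\epsilon=r$, and \eqref{ward} gives
\[
\frac d{dt}Z_\cH(h+tr)=\frac{\kappa t}\tau\|r\|^2Z_\cH(h+tr).
\]
Since $\sigma(A+r\,dy)=\sigma(A)$, we obtain
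\[
|s_\cH(A+r\,dy)|=|s_\cH(A)|\exp\Bigl(-\frac{k\tau_2}{4\pi|\tau|^2}\|r\|^2\Bigr).
\]
Take such functions $r$ with $\|r\|=1$ and supports shrinking to a point of $\R/\Z$. They tend to zero in $\mathrm L^p$ for $p<2$ and in $W^{-s,2}$ for $s>0$.
\end{proof}

\section{Elliptic Bismut--Chern Characters on \texorpdfstring{$L^2X$}{LLX}}\label{s4}

We show that the elliptic Bismut--Chern character is a Taylor series of $s_\cH$ in the direction of the curvature. This is done in Subsection \ref{s41}. Subsection \ref{s42} deduces closedness from the Ward identity, and Subsection \ref{s43} proves modularity.

\subsection{Construction}\label{s41}

We work on the principal $\Sigma G$-bundle $L^2P\to L^2X$. Evaluating the connection of $P$ gives a connection form $\hat A$ with curvature $\hat R$, both valued in $C^\infty(\Sigma,\g)$. Pulling back the connection of $P$ gives an equivariant map $\Psi\colon L^2P\to\cA$. Through $\Psi$ we regard $A$, $a$ and the curvature component $F_{xy}$ of $A$ as functions on $L^2P$.

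Constant vector fields $v$ on $\Sigma$ induce vector fields on $L^2P$, and we write $\iota_x,\iota_y$ for the contractions with $\partial_x,\partial_y$. We have $\iota_v\hat A=A_v$. Cartan's formula and the Bianchi identity give
\begin{equation}\label{cartan}
dA_v=\partial_v\hat A+[A_v,\hat A]-\iota_v\hat R,\qquad d\hat R=[\hat R,\hat A].
\end{equation}

Let $\mathcal N\to\cA$ be an equivariant line bundle with an invariant connection. Then $\Psi^*\mathcal N$ descends to $L^2X$. We give the descended bundle the connection obtained by pulling back along horizontal paths in $L^2P$.

For an equivariant section $s$ of $\cL^k$, formula \eqref{infC} and integration by parts give $\nabla_{d_A\epsilon}s=-\kappa\bigl(\int(F_{xy},\epsilon)\bigr)s$. So the descended connection is $\nabla=d+\vartheta$, where
\begin{equation}\label{vartheta}
\vartheta=\Psi^*\Theta+\kappa\int(F_{xy},\hat A)=\frac\kappa2\,\iota_y\iota_x\int\Bigl[(\hat A,d\hat A)+\tfrac13(\hat A,[\hat A,\hat A])\Bigr].
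\end{equation}
The second equality is again integration by parts. Thus $\vartheta$ is the transgressed Chern--Simons form, as in \cite[\S5.2]{DH}, and $d\vartheta=\iota_y\iota_x\Omega$.

Formula \eqref{infC} is invariant under orientation-preserving diffeomorphisms of $\Sigma$. Hence translations and the maps $F_M$ lift to $(\cL^k,\nabla)$, acting trivially on the second factor of $L^2P\times\C$.

If $f$ is a smooth function on a Fr\'echet space and $\omega$ is a $2$-form with values in that space, we put
\[
f(v+\omega)=\sum_{m\ge0}\frac1{m!}d^mf_v(\omega,\dots,\omega).
\]
There is one term in each even degree, and forms are always understood in the product over all degrees. This substitution respects products and the chain rule.

\begin{definition}\label{sharp}
Let $s$ be a smooth equivariant section of $\mathcal N$. For $r\in C^\infty(\Sigma,\g)$, let $s(A;r)\in\mathcal N_A$ be the parallel transport of $s(A-r\,dy)$ along the straight segment to $A$. Set
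\[
s^\sharp=s(A;\hat R).
\]
\end{definition}

The form $s^\sharp$ is smooth, horizontal and equivariant, so it descends to $L^2X$.

The character $\EB(\cH)$ of \cite[\S6.2]{DH} is the trace, here multiplied by $q^{-c/24}$, of the time-one map of
\begin{equation}\label{superop}
\cD_A-J(\hat R)-\kappa\oint(A_x,\hat R).
\end{equation}
The subtracted expression is the lift of $\hat R$ given by the reduced splitting. It equals the lifted curvature plus the local $B$-field \cite[\S4.2]{DH}.

\begin{proposition}\label{formula}
At every double loop, the time-one map of \eqref{superop} exists and has trace-class coefficients. Moreover
\begin{equation}\label{EB}
\EB(\cH)=e^\beta Z_\cH(a-\hat R)=s_\cH^\sharp,\qquad\beta=-\frac\kappa2\int(A_x,a)+\kappa\int(A_x,\hat R).
\end{equation}
\end{proposition}

\begin{proof}
On a finite-dimensional subspace of a tangent space, write $\hat R=\sum\omega_lr_l$. Here $r_l\in C^\infty(\Sigma,\g)$, and the $2$-forms $\omega_l$ are nilpotent and commute. Apart from its scalar terms, the equation defined by \eqref{superop} is \eqref{transport} with coefficient $a-\sum\omega_lr_l$. This is a finite triangular system, which has a unique solution by \eqref{lions}.

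The isomorphism \eqref{lions} for $a-\sum t_lr_l$ depends affinely on $t$, so its inverse is holomorphic in $t$. The solution of the system is therefore obtained by expanding in $t$ and substituting $t_l=\omega_l$. Its time-one map is $U(a-\hat R)$, whose coefficients are trace class by Theorem \ref{thmA}(1). The scalar terms contribute $e^\beta$. This proves the first equality.

Along the path $A-tr\,dy$ the component $A_x$ is constant, and \eqref{frame} gives $\nabla_{\partial_t}\sigma=\kappa\bigl(\int(A_x,r)\bigr)\sigma$. Hence
\[
s_\cH(A;r)=Z_\cH(a-r)\,e^{\kappa\int(A_x,r)}\sigma(A),
\]
which proves the second equality.
\end{proof}

\subsection{Equivariant closedness}\label{s42}

\begin{proof}[Proof of Theorem \ref{thmA}(3)]
By Proposition \ref{formula} and Corollary \ref{unique}, $\EB(\cH)$ is a globally defined, smooth and $T^2$-invariant form. Put $Q_0=d-\iota_V$ and $b=a-\hat R$. By \eqref{cartan},
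\[
Q_0b=V\hat A+[b,\hat A]=D_b\hat A .
\]
The Ward identity \eqref{ward}, with $b$ and $\hat A$ substituted for $a$ and $\epsilon$, therefore gives
\[
Q_0Z_\cH(b)=\kappa\Bigl(\int(b,\partial_x\hat A)\Bigr)Z_\cH(b).
\]
Next, $\beta=\kappa\int[\frac12(A_x,a)-(A_x,b)]$. By \eqref{cartan} and invariance of the bilinear form,
\[
Q_0(A_x,b)=(\partial_x\hat A,b)-(\iota_x\hat R,b)+(A_x,V\hat A).
\]
Consequently $Q_0\EB(\cH)=\Xi\wedge\EB(\cH)$, where
\[
\Xi=\kappa\int\Bigl[\tfrac12d(A_x,a)+(\iota_x\hat R,a-\hat R)-(A_x,V\hat A)\Bigr].
\]
The part of $\Xi$ of degree three is $-\iota_x\Omega$. In the part of degree one, eliminate $\iota_x\hat R$ by \eqref{cartan} and integrate by parts. The result is
\[
\frac\kappa2\int\bigl[(A_x,da)-(a,dA_x)\bigr]-\kappa\int\bigl(\partial_xa-VA_x+[A_x,a],\ \hat A\bigr).
\]
Since $\partial_xa-VA_x+[A_x,a]=F_{xy}$, this is $-\vartheta$. Thus $(d+\vartheta-\iota_V+\iota_x\Omega)\EB(\cH)=0$.
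\end{proof}

\subsection{Modularity}\label{s43}

\begin{proof}[Proof of Theorem \ref{thmC}]
The form $\Omega$ is closed, and it is invariant under translations and under $F_M$. Hence
\[
Q_\tau=e^{\varphi\Omega}(\nabla-\iota_V+\iota_x\Omega)e^{-\varphi\Omega},
\]
and $Q_\tau\EB^\varphi_\lambda=0$. We have $\iota_V\xi_\tau=\iota_y\iota_x\Omega=d\vartheta$, $d\xi_\tau=0$ and $\iota_V\vartheta=0$. So $Q_\tau^2$ is minus the Lie derivative along $V$. The holomorphy statement follows from \eqref{EB} and Theorem \ref{thmA}(1).

Put $f=f_M$ and $m=m_{21}$. Both choices of $\varphi$ satisfy
\begin{equation}\label{phi}
\varphi(M\tau)=j^2\varphi(\tau)-mj .
\end{equation}
Writing $V'=\partial_y-(M\tau)\partial_x$, we compute
\begin{equation}\label{push}
f_*V'=j^{-1}V,\qquad f_*\partial_x=j\partial_x+mV .
\end{equation}
It follows that $f_*(\partial_x+\varphi(M\tau)V')=j(\partial_x+\varphi(\tau)V)$. Since $F_M^*\iota_v=\iota_{f_*v}F_M^*$, this proves \eqref{modQ}.

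By \eqref{push}, the connection $A'=f^*A$ has $\iota_{V'}A'=j^{-1}a\circ f$ and $A'_x=(jA_x+ma)\circ f$. Therefore
\[
s_\lambda(f^*A,M\tau)=Z_\lambda(j^{-1}a\circ f,M\tau)\exp\Bigl(-\frac{\kappa m}{2j}\int(a,a)\Bigr)\sigma(A).
\]
This is a holomorphic section for the complex structure $\tau$. It is equivariant because \eqref{infC} is invariant under $f$. At $a=-2\pi i\zeta$ the exponential is $e^{-\pi ikm(\zeta,\zeta)/j}$. So by \eqref{KP} the section agrees on $\h$ with $\sum_\mu\rho_{\lambda\mu}(M)s_\mu$. Lemma \ref{rigid} gives, for all $a$,
\begin{equation}\label{modZ}
Z_\lambda(j^{-1}a\circ f,M\tau)=\exp\Bigl(\frac{\kappa m}{2j}\int(a,a)\Bigr)\sum_\mu\rho_{\lambda\mu}(M)Z_\mu(a,\tau).
\end{equation}

Now pull back \eqref{EB}, taken at $M\tau$, by $F_M$. The argument of $Z_\lambda$ becomes $j^{-1}(a-j\hat R)\circ f$, and $\beta$ becomes
\[
-\frac\kappa2\int(A_x,a)-\frac{\kappa m}{2j}\int(a,a)+\kappa\int(jA_x+ma,\hat R).
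\]
Apply \eqref{modZ} with $a-j\hat R$ in place of $a$. The terms in $(a,a)$ and $(a,\hat R)$ cancel, leaving
\[
F_M^*\EB(\cH_\lambda)[M\tau]=e^{mj\Omega}\wedge j^{\deg/2}\sum_\mu\rho_{\lambda\mu}(M)\EB(\cH_\mu)[\tau].
\]
Multiplying by $e^{\varphi(M\tau)\Omega}$ and using \eqref{phi} gives \eqref{modE}.
\end{proof}

\section{Elliptic Atiyah--Witten Formula}\label{s5}

Subsection \ref{s51} defines the super Pfaffian. The formula is proved on $\cA$ in Subsection \ref{s52} and on $L^2X$ in Subsection \ref{s53}. In these three subsections $G=\Spin(2n)$ and $k=1$. Subsection \ref{s54} treats arbitrary Euclidean bundles.

\subsection{Pfaffians and super Pfaffians}\label{s51}

For $\nu=\nu_1\nu_2$, let $\R_\nu$ be the flat real line bundle on $\Sigma$ with holonomy $(-1)^{1-\nu_1}$ along $x$ and $(-1)^{1-\nu_2}$ along $y$. This spin structure has the label $(1-\nu_1,1-\nu_2)$ in \cite{DH}.

For the flat metric, the coupled Dirac operator is a constant multiple of the skew-symmetric operator $D_a=V+a$ on $\R_\nu\otimes\C^{2n}$. The constant does not affect $\detz(D_a^*D_a)$, since the $\zeta$-function vanishes at $0$ when $D_a$ is invertible. We use the following results.
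\begin{enumerate}
\item[(P1)] \cite{BF,Fr,Qu} The Pfaffian line bundle $\PF_\nu\to\cA$ is holomorphic, and its Bismut--Freed connection is the Chern connection of the Quillen metric. The canonical section $\pf_\nu$ is holomorphic. It vanishes exactly where $D_a$ is not invertible, and elsewhere $\|\pf_\nu\|^4=\detz(D_a^*D_a)$. These data are natural under pull-back and isomorphism of families, and multiplicative under direct sums.
\item[(P2)] \cite{Qu} The function $\exp\bigl(\frac1{4\pi\tau_2}\int\operatorname{tr}(a^*a)\bigr)\detz(D_a^*D_a)$ is the squared modulus of a holomorphic function of $a$.
\item[(P3)] \cite[Theorem 4.1]{RS} If $\zeta\in\C$ and $D=V-2\pi i\zeta$ is invertible on $\R_\nu\otimes\C$, then
\[
\detz(D^*D)=e^{-2\pi(\operatorname{Im}\zeta)^2/\tau_2}\,|\theta_\nu(\zeta,\tau)/\eta(\tau)|^2 .
\]
\end{enumerate}

The Pfaffian line bundle on $L^2X$, with its connection, is the descent of $\PF_\nu\to\cA$ in the sense of Subsection \ref{s41}. Indeed, trivialize the pull-back of $E$ along a path of double loops by a horizontal lift. The connection then has no component along the path. So the family is pulled back from $\cA$, and (P1) applies.

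\begin{definition}\label{superpf}
The \textbf{super Pfaffian} is the smooth $\PF_\nu$-valued form $\Pf_\nu(D-\hat R)=\pf_\nu^\sharp$ on $L^2X$.
\end{definition}

The notation reflects the fact that $A-r\,dy$ has Dirac operator $D_a-r$. Where $D$ is invertible, the Bismut--Freed connection is given by a $\zeta$-regularized trace, $\nabla\pf=\frac12\Tr_\zeta(\delta D\,D^{-1})\pf$. There the definition takes the form familiar from finite dimensions:
\[
\Pf_\nu(D-\hat R)=\pf_\nu\cdot\exp\Bigl(-\frac12\int_0^1\Tr_\zeta\bigl[\hat R\,(D-t\hat R)^{-1}\bigr]dt\Bigr).
\]

\subsection{The formula on the space of connections}\label{s52}

\begin{theorem}\label{universal}
There is an equivariant connection-preserving isometry $\Phi_\nu\colon\PF_\nu\to\cL$ over $\cA$ with $\Phi_\nu(\pf_\nu)=s_{S_\nu}$.
\end{theorem}

\begin{proof}
By (P3), $\pf_\nu$ is not identically zero. The set $\cA^\circ$ where it is nonzero is open, dense and connected, as one sees by restricting to complex lines. By (P1), (P2) and \eqref{frame}, the function $\log\|\pf_\nu\|^2-\log|\sigma|^2$ is pluriharmonic on $\cA^\circ$. So $\PF_\nu$ and $\cL$ have the same curvature.

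Parallel transport along rays from the origin now gives a connection-preserving isometry $\Phi_\nu$, unique up to a phase. Write $\Phi_\nu(\pf_\nu)=Z\sigma$, with $Z$ holomorphic. By \eqref{frame}, at $a=-2\pi i\zeta\in\h$ we have $|\sigma|=\prod_le^{-\pi(\operatorname{Im}\zeta_l)^2/\tau_2}$. Hence (P3) and \eqref{theta} give $|Z|=|Z_{S_\nu}|$ on $\h$. Both functions are holomorphic, so we can choose the phase so that $Z=Z_{S_\nu}$ on $\h$.

We claim that $Z$ satisfies \eqref{ward}. For $\epsilon\in C^\infty(\Sigma,\g)$, consider the holomorphic function
\[
\ell_\epsilon(a)=\frac{dZ_a(D_a\epsilon)}{Z(a)}-\kappa\int(a,\partial_x\epsilon)
\]
on $\cA^\circ$. The norm $|Z\sigma|=\|\pf_\nu\|$ is gauge invariant, and the first term on the right of \eqref{infsigma} is imaginary. Hence $\re\ell_\epsilon=0$, and so $\ell_\epsilon$ is constant.

Evaluate it at $h\in\h\cap\cA^\circ$. Translations and constant gauge transformations in $T$ fix $h$ and preserve $|Z|$. So they preserve the complex linear functional $dZ_h/Z(h)$. The average of $D_h\epsilon$ over this compact group is zero, and $\int(h,\partial_x\epsilon)=0$. Therefore $\ell_\epsilon=0$, and the claim follows by density and linearity.

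Lemma \ref{rigid} gives $Z=Z_{S_\nu}$ on $\cA$. Finally, $\Phi_\nu$ is equivariant, because it matches two equivariant sections which are nonzero on a dense set.
\end{proof}

\subsection{The formula on \texorpdfstring{$L^2X$}{LLX}}\label{s53}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) The isometry of Theorem \ref{universal} descends to $L^2X$ and preserves the descended connections. It commutes with parallel transport on $\cA$, and hence with the operation $\sharp$. By Proposition \ref{formula},
\[
\Phi_\nu(\pf_\nu^\sharp)=s_{S_\nu}^\sharp=\EB(S_\nu).
\]

(2) Following \cite[\S6.3]{DH}, define $e^{-u\hat\Delta}$ by its Volterra series, and put
\[
\zeta_{\hat\Delta}(s)=\frac1{\Gamma(s)}\int_0^\infty u^{s-1}\Tr e^{-u\hat\Delta}\,du,\qquad\detz\hat\Delta=\exp\bigl(-\zeta'_{\hat\Delta}(0)\bigr).
\]
On a finite-dimensional subspace of $T_\gamma L^2X$ write $\hat R=\sum\omega_lr_l$ as before. For real $t=(t_l)$ put $r(t)=\sum t_lr_l$ and $\Delta(t)=(D-r(t))^*(D-r(t))$. This is a smooth family of generalized Laplacians, and it is positive for $t$ near $0$. By Duhamel's formula, the Volterra series is the Taylor series of $e^{-u\Delta(t)}$ at $t=0$, evaluated at $t_l=\omega_l$.

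For such a family the heat trace is smooth in $t$, its expansion as $u\to0$ may be differentiated in $t$, and its $t$-derivatives decay exponentially as $u\to\infty$ \cite[\S2.7 and Chapter 9]{BGV}. Hence $\zeta_{\hat\Delta}$ continues meromorphically and is regular at $0$. Also, $\detz\hat\Delta$ is the Taylor series of $\detz\Delta(t)$ evaluated at $t_l=\omega_l$.

Parallel transport is unitary, so (P1) gives
\[
\detz\Delta(t)=\|\pf_\nu(A;r(t))\|^4 .
\]
Substituting $t_l=\omega_l$ and using (1) proves \eqref{norm}.
\end{proof}

In particular, the super Pfaffian is equivariantly closed. Its restriction to $X$ is $\prod_l\theta_\nu(x_l,\tau)/\eta(\tau)$, where $\pm2\pi ix_l$ are the formal eigenvalues of $R$.

\subsection{Arbitrary Euclidean bundles}\label{s54}

Let $E\to X$ be any Euclidean vector bundle with a metric connection. The operator $D_\gamma$ acts on the complexification of $\gamma^*E\otimes\R_\nu$. Definition \ref{superpf} applies unchanged, with $\cA$ the affine space of metric connections on $\gamma^*E$. We define the holonomy side on one connected component of $L^2X$ at a time.

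Put $W_\gamma=\gamma^*E\otimes\R_\nu\otimes\R_{01}$, so that $D_\gamma$ acts on $W_\gamma\otimes\R_{01}\otimes\C$. Suppose first that $W_\gamma$ is not orientable along the $x$-circle. Then the Dirac operator on that circle has a kernel of odd dimension, and one auxiliary fermion is needed to obtain a graded Fock space. In this case we add the fixed summand $\R_{10}$ to $\gamma^*E\otimes\R_\nu$, and divide the holonomy defined below by $(\theta_{10}(0,\tau)/\eta(\tau))^{1/2}$. By (P1) and (P3), the added summand multiplies the Pfaffian by a nonzero constant of the same modulus.

We may thus assume that $W_\gamma$ is trivial along the $x$-circle, of rank $N$. It then has orthonormal frames $p$ over $\R/\Z\times\R$ with
\[
p(x,y+1)=p(x,y)g_0(x),
\]
where $g_0\in LO(N)$ is fixed on the component. These frames form a principal bundle, which takes the place of $L^2P$.

Let $\cF_N$ be the graded Neveu--Schwarz Fock space of $N$ real fermions. It is a projective representation of $LO(N)$ by homogeneous operators \cite[Chapter 12]{PS}. One has $\cF_{N+N'}=\cF_N\otimes\cF_{N'}$ and $\cF_{2n}=S_{01}$. Constant loops act evenly. A loop of degree $d$ in $SO(2)$ shifts the charge by $\pm d$ and has parity $d$.

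Formulas \eqref{sug} and \eqref{Ad} hold on $\cF_N$ with the form $\frac12\operatorname{tr}$, $k=1$ and $K=N-1$. So Theorem \ref{thmA}(1) and Lemma \ref{gauge} hold with the same proofs. We define
\[
s(A)=q^{-N/48}\Str_{\cF_N}\bigl(\hat g_0\Hol(A)\bigr).
\]
We define $\EB_\nu(E)$ by the same supertrace, with $\Hol(A)$ replaced by the time-one map of \eqref{superop}.

Suppose that $g_0$ can be chosen constant; we then choose it diagonal. A change of frame $g$ satisfies $g(x,y+1)=g_0^{-1}g(x,y)g_0$. Define the phase $w(g)$ by $\hat g(1)=w(g)\hat g_0^{-1}\hat g(0)\hat g_0$. Lemma \ref{gauge} gives
\[
s(A^g)=(-1)^{|\hat g|}w(g)^{-1}e^{-I(g,A)}s(A),
\]
where $|\hat g|$ is the parity. By \eqref{invariance}, this factor and $\Theta$ define an equivariant line bundle with connection. We denote its descent by $\cL_\nu$. The proof of Proposition \ref{formula} gives $\EB_\nu(E)=s^\sharp$.

\begin{theorem}\label{thmE}
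Let $E$ be a Euclidean bundle of any rank, with a metric connection.
\begin{enumerate}
\item On a component of $L^2X$ where $g_0$ can be chosen constant, there is a connection-preserving isometry $\Phi_\nu\colon\PF_\nu\to\cL_\nu$ with $\Phi_\nu(\Pf_\nu(D-\hat R))=\EB_\nu(E)$.
\item On every other component, $\Pf_\nu(D-\hat R)$ and $\EB_\nu(E)$ both vanish in all degrees.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $W_0$ be the flat bundle with clutching matrix $g_0$ and zero connection form. Add $W_0\oplus\R^4$ to $W_\gamma$. The added bundle is a sum of flat lines with clutching $\pm1$. Each line multiplies $s$, up to a constant phase, by
\[
q^{-1/48}\prod_{l\ge1}(1\mp q^{l-1/2}).
\]
This is a square root of $\theta_{01}(0,\tau)/\eta(\tau)$ or of $\theta_{00}(0,\tau)/\eta(\tau)$ respectively, and it is nonzero. By (P3), the same line multiplies the Pfaffian by a constant of the same modulus.

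The enlarged bundle has rank $2N+4\ge6$. Its clutching matrix $g_0\oplus g_0\oplus1$ has determinant one, so it equals $e^Y$ for some $Y\in\mathfrak{so}(2N+4)$. The change of frame $g=e^{-yY}$ makes the frame periodic. By Lemma \ref{gauge}, $s_{S_{01}}(A^g)$ equals $e^{-I(g,A)}$ times the enlarged supertrace, up to a constant phase. By \eqref{invariance}, this factor intertwines the connections.

Theorem \ref{universal} for $\Spin(2N+4)$ and the spin structure $01$ therefore restricts to a connection-preserving isometry over the space of connections on $W_\gamma$, taking $\pf_\nu$ to $s$. Both sections are holomorphic, equivariant under all changes of frame, and nonzero at $A=0$. So the isometry is equivariant. It descends and commutes with $\sharp$, as in Subsection \ref{s53}.

(2) For $N=1$ every loop in $O(N)$ is constant. For $N\ge3$, a loop which acts evenly is homotopic to a constant. For $N=2$, conjugation changes the degree of an orientation-reversing loop by any even integer. So only two cases remain.

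In the first case $\hat g_0$ is odd. Since $U(a)$ is even, $s=0$. Adding a trivial line to $W_\gamma$ does not change $\ker D$. After this addition, $W_\gamma$ is isomorphic to the sum of an oriented plane bundle of degree one and flat lines which are trivial along $x$. For a split connection, $\ker D$ has dimension one by the Riemann--Roch theorem. The parity of the dimension of the kernel is a deformation invariant of skew-symmetric elliptic operators \cite{At71}. Hence $D$ is never invertible.

In the second case $N=2$, and $W_\gamma$ is oriented with Euler number $d\ne0$. Then $\hat g_0$ shifts the charge and $U(a)$ preserves it, so $s=0$. Also $\dim\ker D=|d|$ for every connection.

In both cases $s$ and $\pf_\nu$ vanish on the whole space of connections. So all their Taylor coefficients vanish.
\end{proof}

\subsection{Further Discussions}

On the components in Theorem \ref{thmE}(2) we show that both sides vanish, but we do not compare the two line bundles. All our results concern flat tori. A version in higher genus would require an operator description of the higher-genus holonomy of \cite[\S5.7]{DH}, which we do not give here.

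\end{document}
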